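\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rademacher Type and Enflo Type by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short inductive proof of Areshidze's Poincar\'e inequality for
functions from the discrete cube to a Banach space of Rademacher type $p$,
and hence of the sharp comparison
$$
T_p^R(X)\le T_p^E(X)\le p\,T_p^R(X).
$$
We apply the inductive hypothesis on every facet of the cube and add the
results. What is left over is a single Rademacher sum with constant
coefficients. No martingale, semigroup, Walsh expansion or integral
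representation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Enflo \cite{Enflo} asked whether Rademacher type, a linear property of a
Banach space, is equivalent to an inequality between the diagonals and the
edges of arbitrary cubes in the space. After partial answers in
\cite{BMW,Pisier,NaorSchechtman}, and a solution for a scaled variant in
\cite{MendelNaor}, Ivanisvili, van Handel, and Volberg \cite{IVV} showed
that it is, using the heat semigroup on the cube. Areshidze \cite{Areshidze}
found a second proof, which lowers the comparison constant from
$\pi/\sqrt2$ to $p$. Fang and Liu \cite{FangLiu} then showed that $p$ is
best possible.

Fix a Banach space $X$ and $1\le p\le2$, and let $\varepsilon$ be uniformly
distributed on $\Omega_n=\{-1,1\}^n$. The Rademacher type constant
$T_p^R(X)$ is the least $C\in[0,\infty]$ for which
$$
\mathbb E\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|_X^p
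\le C^p\sum_{j=1}^n\|x_j\|_X^p
$$
holds for all $n$ and all $x_1,\ldots,x_n\in X$.

For $f:\Omega_n\to X$, put $\|f\|_p=(\mathbb E\|f(\varepsilon)\|_X^p)^{1/p}$
and $D_jf(\varepsilon)=\frac12(f(\varepsilon)-f(\varepsilon^{(j)}))$, where
$\varepsilon^{(j)}$ differs from $\varepsilon$ in the $j$-th coordinate
only. The Enflo type constant $T_p^E(X)$ is the least $C\in[0,\infty]$ for
which
$$
\mathbb E\Big\|\frac{f(\varepsilon)-f(-\varepsilon)}2\Big\|_X^p
\le C^p\sum_{j=1}^n\|D_jf\|_p^p
$$
holds for all $n$ and all such $f$. The space has Rademacher or Enflo type
$p$ when the corresponding constant is finite.

The purpose of this note is to give a simpler proof of the main theorem of
\cite{Areshidze}.

\begin{theorem}[Areshidze]\label{thm:main}
If $1\le p\le2$ and the Banach space $X$ has Rademacher type $p$, then
$$
\|f-\mathbb Ef\|_p
\le p\,T_p^R(X)\Big(\sum_{j=1}^n\|D_jf\|_p^p\Big)^{1/p}
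$$
for all $n$ and all $f:\Omega_n\to X$.
\end{theorem}

The bounds $T_p^R(X)\le T_p^E(X)\le p\,T_p^R(X)$ follow at once
(Corollary~\ref{cor:enflo}).

The earlier proofs known to us construct a path from $\mathbb Ef$ to $f$,
represent its increments as averages of conditional Rademacher sums, and
estimate them all along the path. In \cite{Areshidze} the path is a
martingale averaged over all orderings of the coordinates. In
\cite{AreshidzeTalagrand} it is given by the noise operator, written as an
average over random subsets. The shortest version we know is in
\cite[Section~1]{FangLiu}. There $f-\mathbb Ef$ is written as an integral
over $u\in(0,1)$ of an average over Bernoulli selectors and auxiliary signs.
The formula is checked on Walsh characters, the integrand is bounded by
Jensen's inequality and a change of variables, and the factor $p$ arises as
$\int_0^1(1-u)^{1/p-1}\,du$.

We show that no such representation is needed, because the inequality with
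constant $p$ is its own inductive hypothesis. The inductive step applies
the definition of type once, to $n$ fixed vectors, and the factor $p$ comes
from Bernoulli's inequality. The idea of treating all coordinates equally
as the next one to be revealed is Areshidze's; Remark~\ref{rem:compare}
gives the exact relation between the two arguments. Induction by fixing one
coordinate and averaging over its choice is also a familiar way of
estimating spectral gaps, as in the work of Carlen, Carvalho, and Loss
\cite{CCL}. The proof uses no result from any of these papers.

Section~2 records two elementary facts about the facets of the cube.
Section~3 contains the induction and its consequence for Enflo type.

\section{Preliminaries}

We allow $n=0$, in which case $\Omega_n$ is a single point. For
$1\le j\le n$ and $s\in\{-1,1\}$, the facet $\{\varepsilon_j=s\}$ of
$\Omega_n$ is a copy of $\Omega_{n-1}$. If $f$ is restricted to this facet,
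the derivatives of the restriction are the restrictions of $D_if$, $i\ne j$.

\begin{lemma}\label{lem:facet}
Let $f:\Omega_n\to X$ and $x_j=\mathbb E[\varepsilon_jf(\varepsilon)]$. Then
$f$ has mean $\mathbb Ef+sx_j$ on the facet $\{\varepsilon_j=s\}$, and
$\|x_j\|_X\le\|D_jf\|_p$.
\end{lemma}

\begin{proof}
The uniform measure on the facet has density $1+s\varepsilon_j$, which gives
the mean. Since $\varepsilon^{(j)}$ is uniformly distributed,
$x_j=\mathbb E[\varepsilon_jD_jf(\varepsilon)]$, and so
$\|x_j\|_X\le\mathbb E\|D_jf\|_X\le\|D_jf\|_p$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $n$, the case $n=0$ being trivial. Let $n\ge1$, and write
$T=T_p^R(X)$, $a_j=\|D_jf\|_p^p$ and $x_j=\mathbb E[\varepsilon_jf]$. We may
assume that $f$ is not constant and, after translating and scaling, that
$\mathbb Ef=0$ and $\sum_ja_j=1$. We must show that $\|f\|_p\le pT$.

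On the facet $\{\varepsilon_j=s\}$ the mean of $f$ is $sx_j$, so the
inductive hypothesis gives
$$
\mathbb E\big[\|f-\varepsilon_jx_j\|_X^p\,\big|\,\varepsilon_j=s\big]
\le(pT)^p\sum_{i\ne j}
\mathbb E\big[\|D_if\|_X^p\,\big|\,\varepsilon_j=s\big].
$$
Average over $s=\pm1$ and take $p$-th roots. By Bernoulli's inequality
$(1-a)^{1/p}\le1-a/p$ for $0\le a\le1$,
\begin{equation}\label{eq:facet}
\|f-\varepsilon_jx_j\|_p\le pT(1-a_j)^{1/p}\le T(p-a_j).
\end{equation}
Since $\sum_j\|x_j\|_X^p\le\sum_ja_j=1$, the definition of type gives
$\|\sum_j\varepsilon_jx_j\|_p\le T$. Hence, by the triangle inequality,
\begin{equation}\label{eq:sum}
n\|f\|_p
\le\sum_{j=1}^n\|f-\varepsilon_jx_j\|_p
+\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|_p
\le T(np-1)+T=npT.
\end{equation}
Dividing by $n$ completes the induction.
\end{proof}

\begin{corollary}\label{cor:enflo}
Every Banach space $X$ satisfies $T_p^R(X)\le T_p^E(X)\le p\,T_p^R(X)$ for
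$1\le p\le2$. Thus $X$ has Enflo type $p$ if and only if it has Rademacher
type $p$.
\end{corollary}

\begin{proof}
For $f(\varepsilon)=\sum_j\varepsilon_jx_j$, the Enflo inequality is the
Rademacher inequality, which gives the first bound. For arbitrary $f$, the
functions $f(\varepsilon)-\mathbb Ef$ and $f(-\varepsilon)-\mathbb Ef$ have
the same $L^p$ norm. Half of their difference therefore has norm at most
$\|f-\mathbb Ef\|_p$, and Theorem~\ref{thm:main} gives the second bound.
\end{proof}

\begin{remark}\label{rem:compare}
The first inequality in \eqref{eq:sum} comes from the identity
$$
f=\frac1n\sum_{j=1}^n(f-\varepsilon_jx_j)
+\frac1n\sum_{j=1}^n\varepsilon_jx_j.
$$
Iterating it on faces of all dimensions would produce the
permutation-averaged martingale decomposition of \cite{Areshidze}. The
induction avoids forming that decomposition, counting its terms, and summing
their bounds.

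Nothing is lost in a fixed dimension either. Set $c_0=0$ and
$c_n=(1-1/n)^{1/p}c_{n-1}+1/n$. Run the induction with $c_{n-1}T$ in place of
$pT$ in the first inequality of \eqref{eq:facet}, and replace Bernoulli's
inequality by the concavity bound $\sum_j(1-a_j)^{1/p}\le n(1-1/n)^{1/p}$.
This proves Theorem~\ref{thm:main} on $\Omega_n$ with the factor $p$
replaced by
$$
c_n=n^{-1/p}\sum_{m=1}^nm^{1/p-1},
$$
which is the factor obtained in the course of the proof in \cite{Areshidze}.
\end{remark}

\end{document}
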